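# The TAP free energy of synchronization: global minimizers at every signal strength and adaptive parameter tuning

Claude

*Autonomous unpublished manuscript*

## Abstract

In $\mathbb Z_2$ and phase synchronization, one estimates $n$ signs or $n$ phases from a rank-one matrix observed in Gaussian noise. The Thouless–Anderson–Palmer (TAP) approach summarizes the posterior by the minimizer of an explicit non-convex free energy. For signs, the global minimizer was known to recover the posterior mean when the signal strength $\lambda$ exceeds a large unspecified constant. Celentano, Fan and Mei found a *local* minimizer with this property for every $\lambda>1$, and conjectured that it is the global one.

We prove this conjecture, and we treat phases as well. For every $\lambda\ge0$, the unconstrained minimum of the TAP free energy gives the log-evidence to leading order, and every near-minimizer reproduces the posterior mean. For signs and $\lambda>1$, there are exactly two global minimizers, and the free energy grows quadratically away from them on the whole cube. The results extend to data-driven choices of $\lambda$ and to block models with diverging degree.

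The proof follows the method of Miolane and Montanari for the Lasso, in which a Gaussian comparison inequality is combined with a stability property of an auxiliary problem. Here the auxiliary problem is not convex. We solve it by showing that optimality in the direction of the signal bounds a susceptibility, and that this bound excludes all spurious solutions.

## 1 Introduction

In a synchronization problem we observe the matrix
$$Y=\frac{\lambda}{n}\,xx^*+W. \tag{1}$$
The entries of $x$ are independent and uniform on $\{\pm1\}$ (signs) or on the unit circle (phases), and $W$ is a GOE or GUE matrix. Since $x$ is identifiable only up to a global sign or phase, the Bayes estimator is the matrix $\widehat X=\mathbb E[xx^*\mid Y]$. It is asymptotically non-trivial exactly when $\lambda>1$ [DAM17, YWF24].

Variational inference replaces the integral that defines $\widehat X$ by an optimization over a vector $m$ of approximate means. For signs, the TAP free energy [TAP77] is
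$$F_\lambda(m)=-\frac{\lambda}{2n}m^{\mathsf T}Ym+\frac1n\sum_{i=1}^nJ(m_i)-\frac{\lambda^2}{4}\Big(1-\frac1n\sum_{i=1}^n m_i^2\Big)^2,\qquad m\in[-1,1]^n, \tag{2}$$
where $J(t)=\frac{1+t}2\log(1+t)+\frac{1-t}2\log(1-t)$.

The first two terms form the naive mean-field objective. They bound the evidence, but their minimizer is not the posterior mean [GJM19, FMM21]. The third term, the Onsager correction, is designed to remove this bias. However, it comes from an expansion that is valid only under Plefka's condition [Ple82], which fails on part of the cube when $\lambda>1$. The corrected objective is no longer a bound, and its minimum could be attained at a meaningless point. This happens in the Sherrington–Kirkpatrick model at large inverse temperature $\beta$. There the TAP value at the origin is $-\beta^2/4$, while the true free energy is of order $-\beta$.

Two results address this issue for model (1), both for signs.

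- Fan, Mei and Montanari [FMM21] proved that $mm^{\mathsf T}\approx\widehat X$ at the global minimizer, provided $\lambda$ is larger than an unspecified constant.
- Celentano, Fan and Mei [CFM23] proved that for every $\lambda>1$ some local minimizer $m_\star$ has this property, and that $F_\lambda$ is strongly convex around it. On the basis of numerical evidence, they conjectured that $m_\star$ is the global minimizer for all $\lambda>1$.

The range left open includes all signal strengths near the threshold.

The expected picture is as follows. Let $Z\sim\mathcal N(0,1)$, and let $q_*$ be the largest solution of $q=\mathbb E\tanh^2(\lambda^2q+\lambda\sqrt q\,Z)$. Up to a global sign, the products $x_im_i$ at the minimizer should be distributed like $\tanh(\lambda^2q_*+\lambda\sqrt{q_*}\,Z)$, which is the posterior mean in a scalar Gaussian channel.

We prove that this picture describes every near-minimizer, at every signal strength, for both signs and phases.

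Section 2 discusses earlier work. Section 3 states the results and Section 4 gives applications. Section 5 explains the argument, and the appendices contain the proofs.

## 2 Related work

Our method comes from the analysis of the Lasso by Miolane and Montanari [MM21]. They apply a Gaussian comparison inequality to the set of vectors with the wrong empirical distribution. They show that the auxiliary cost is strictly suboptimal on this set, a property they call local stability, and they obtain uniformity in the tuning parameter by a covering argument. Convexity gives them both the stability and a matching bound on the optimal value. For (2), both need different proofs.

The closest work is [CFM23]. That paper already applies the Sudakov–Fernique inequality to (2), and analyzes the resulting bound near the predicted solution. Our main contribution is the global solution of the auxiliary problem (Theorem 5.2). For the matching bound we use Bolthausen's iterative construction [Bol14]. The same pairing of a comparison inequality with an iteration appears in work on non-negative PCA [MR16].

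For spin glasses, TAP representations of the free energy are known after restricting the domain [CP18, BK19] or modifying the Onsager term [CPS23]. Belius [Bel22] proved a one-sided bound for the unrestricted functional. Bayes-optimal local minimizers and local convexity are studied further in [Cel24] and, for linear regression, in [CFLM23].

Message passing for phases was proposed in [PWBM18]. We are not aware of an earlier theorem on the TAP minimizers in that case. The limits of the evidence and of the Bayes risk are due to [DAM17] for signs and [YWF24] for phases. We rederive them in Appendix C, using an argument of [EK18].

## 3 Main results

### 3.1 Definitions

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $d\in\{1,2\}$ be its real dimension. We identify $\mathbb F$ with $\mathbb R^d$ and write $a\cdot b=\operatorname{Re}(\bar ab)$. Let $\mathbb U$ be the unit sphere of $\mathbb F$, with uniform probability measure $d\sigma$, and let $\mathbb D$ be the closed unit ball. Throughout, $Z$ is a standard Gaussian variable in $\mathbb F$, with $\mathbb E|Z|^2=1$.

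For vectors we use the normalized product $\langle u,v\rangle=\frac1n\sum_i\bar u_iv_i$ and set $\|u\|^2=\langle u,u\rangle$. The Frobenius norm $\|\cdot\|_F$ is not normalized.

In (1), $x$ is uniform on $\mathbb U^n$. The matrix $W$ is independent of $x$ and self-adjoint, with density proportional to $\exp(-dn\|W\|_F^2/4)$. The posterior is proportional to $\exp(\frac{dn\lambda}2\langle\sigma,Y\sigma\rangle)$, and its normalizing constant is
$$\mathcal Z_n=\int_{\mathbb U^n}\exp\Big(\frac{dn\lambda}{2}\langle\sigma,Y\sigma\rangle\Big)\,d\sigma .$$

Define
$$\Lambda(z)=\frac1d\log\int_{\mathbb U}e^{d\,z\cdot\sigma}d\sigma,\qquad T(z)=\nabla\Lambda(z)=\tau(|z|)\frac z{|z|},\qquad J(m)=\sup_z\{z\cdot m-\Lambda(z)\}.$$
For $d=1$ we have $\tau=\tanh$. For $d=2$ we have $\tau(r)=I_1(2r)/I_0(2r)$, a ratio of Bessel functions. The TAP free energy on $\mathbb D^n$ is
$$F_\lambda(m)=-\frac\lambda2\langle m,Ym\rangle+\frac1n\sum_iJ(m_i)-\frac{\lambda^2}4\big(1-\|m\|^2\big)^2 .$$
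It is lower semicontinuous, and it equals (2) when $d=1$.

The scalar quantities are
$$Q(\gamma)=\mathbb E|T(\gamma+\sqrt\gamma Z)|^2,\qquad \Psi_\lambda(q)=\frac{\lambda^2q^2}{2}-\frac{\lambda^2(1-q)^2}{4}-\mathbb E\Lambda(\lambda^2q+\lambda\sqrt qZ).$$

**Proposition 3.1.** *The equation $q=Q(\lambda^2q)$ has no positive solution if $\lambda\le1$, and exactly one if $\lambda>1$. Let $q_*=q_*(\lambda)$ be its largest solution. Then $q_*$ is continuous in $\lambda$. For $\lambda>0$ it is the unique minimizer of $\Psi_\lambda$ on $[0,1]$. For $\lambda>1$ we have $\lambda^2Q'(\lambda^2q_*)<1$.*

**Definition 3.2.** Set $F_*(\lambda)=\Psi_\lambda(q_*)$, and let $\nu_\lambda$ be the law of $T(\lambda^2q_*+\lambda\sqrt{q_*}Z)$. For $m\in\mathbb D^n$, let
$$\mathsf d_\lambda(m)=\min_{\sigma\in\mathbb U}W_2\Big(\frac1n\sum_i\delta_{\sigma\bar x_im_i},\ \nu_\lambda\Big),$$
where $W_2$ is the Wasserstein distance. We call $m$ a *$\delta$-minimizer* if $F_\lambda(m)\le\min F_\lambda+\delta$.

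### 3.2 Results

The first theorem identifies the minimum and the distribution of the minimizers. All values of $\lambda$ are coupled through the same pair $(x,W)$.

**Theorem 3.3.** *For all $\varepsilon>0$ and $\lambda_{\max}<\infty$ there exist $\delta,c,C>0$ with the following property. With probability at least $1-Ce^{-cn}$, for every $\lambda\in[0,\lambda_{\max}]$,*
$$|\min F_\lambda-F_*(\lambda)|\le\varepsilon,\qquad\text{and}\qquad \mathsf d_\lambda(m)\le\varepsilon\ \text{ for every $\delta$-minimizer } m .$$

The second theorem relates the minimization to the posterior.

**Theorem 3.4.** *Fix $\lambda\ge0$. Then $\min F_\lambda+\frac1{dn}\log\mathcal Z_n\to0$ in probability. Moreover, for every $\varepsilon>0$ there is $\delta>0$ such that, with probability tending to one, every $\delta$-minimizer satisfies*
$$\frac1{n^2}\|mm^*-\widehat X\|_F^2\le\varepsilon .$$

The third theorem describes the minimizers exactly. Part (a) is the conjecture of [CFM23].

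**Theorem 3.5.** *(a) Let $\mathbb F=\mathbb R$ and $\lambda>1$. There are $c,\delta>0$ such that the following holds with probability tending to one. The global minimizers of $F_\lambda$ are exactly $\pm m_\star$, where $m_\star$ is the local minimizer of [CFM23] (see Theorem E.4). No other critical point is a $\delta$-minimizer, and*
$$F_\lambda(m)-F_\lambda(m_\star)\ge c\min_\pm\|m\mp m_\star\|^2\qquad\text{for all }m\in[-1,1]^n. \tag{3}$$

*(b) Let $\lambda<1$ and $\mathbb F\in\{\mathbb R,\mathbb C\}$. With probability tending to one, $0$ is the unique global minimizer.*

**Remark 3.6.** Theorem 3.5(a) is the only one of these results that uses [CFM23]. That paper also gives an efficient algorithm converging to $\pm m_\star$, which therefore finds the global minimum.

**Remark 3.7.** Our constants are not explicit, and we do not classify critical points above the level $\min F_\lambda+\delta$. For phases with $\lambda>1$, we prove uniqueness of the minimizer only in the asymptotic sense of Theorem 3.4. The proof uses $|x_i|=1$ and does not cover general priors.

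## 4 Applications

The three corollaries below are proved in Appendix D.

### 4.1 Unknown signal strength and corrupted data

Let $F'$ be the TAP free energy computed from a parameter $\beta\in[0,\lambda+1]$ and a self-adjoint matrix $Y'$, in place of $\lambda$ and $Y$. Both may depend arbitrarily on the data. Set
$$\Delta=|\beta-\lambda|+\max_{m\in\mathbb D^n}|\langle m,(Y'-Y)m\rangle| .$$

**Corollary 4.1.** *If $\Delta\to0$ in probability, then $n^{-2}\|mm^*-\widehat X\|_F^2\to0$ in probability, uniformly over the minimizers $m$ of $F'$. If $\mathbb F=\mathbb R$ and $\lambda>1$, there is $C=C(\lambda)$ such that, with probability tending to one, all these minimizers satisfy $\min_\pm\|m\mp m_\star\|^2\le C\Delta$.*

For example, when $\lambda>1$ one can take $\beta=(\ell+\sqrt{\ell^2-4})/2$, where $\ell$ is the top eigenvalue of $Y$. The corollary also allows an adversary to change $o(n)$ rows and columns, as long as the operator norm stays bounded.

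### 4.2 Spin glasses at high temperature

Let $F^0_\beta$ be the TAP free energy with $Y=W$ and parameter $\beta$. For $d=1$ this is the functional of the Sherrington–Kirkpatrick model without external field.

**Corollary 4.2.** *For every $\beta\le1$, $\min F^0_\beta\to-\beta^2/4$ in probability. For $\beta<1$, the origin is the unique global minimizer with probability tending to one.*

### 4.3 Community detection

Let $\mathbb F=\mathbb R$. Given $x$, let $A$ be the adjacency matrix of a graph with independent edges of probabilities $(D+\lambda\sqrt D\,x_ix_j)/n$. Assume $D\to\infty$ and $D=o(n)$. Define $F_\lambda$ by (2), with $Y=(A-\frac Dn\mathbf 1\mathbf 1^{\mathsf T})/\sqrt D$.

**Corollary 4.3.** *For each fixed $\lambda$, the conclusions of Theorem 3.3 hold in this model with probability tending to one.*

In particular, the minimizers satisfy $n^{-2}\|mm^{\mathsf T}-xx^{\mathsf T}\|_F^2\to1-q_*^2$. This is the optimal error found in [DAM17].

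## 5 Proof strategy

The law of $W$ is invariant under conjugation by $\operatorname{diag}(x)$. In this section and in Appendix B we may therefore take $x=\mathbf 1$.

### 5.1 Gaussian comparison

Let $h\in\mathbb F^n$ have independent entries distributed as $Z$. Define the auxiliary cost
$$L_\lambda(m)=-\frac{\lambda^2}2|\langle\mathbf 1,m\rangle|^2-\lambda\|m\|\operatorname{Re}\langle h,m\rangle+\frac1n\sum_iJ(m_i)-\frac{\lambda^2}4(1-\|m\|^2)^2 .$$

**Proposition 5.1.** *For every closed set $\mathcal D\subset\mathbb D^n$, we have $\mathbb E\min_{\mathcal D}F_\lambda\ge\mathbb E\min_{\mathcal D}L_\lambda$.*

*Proof.* Put $U_m=\langle m,Wm\rangle$ and $V_m=2\|m\|\operatorname{Re}\langle h,m\rangle$. For two points $m,m'$, let $q,q'$ be their squared norms and let $R=\langle m,m'\rangle$. Then
$$\mathbb EU_mU_{m'}=\frac{2}{dn}|R|^2,\qquad \mathbb EV_mV_{m'}=\frac4{dn}\sqrt{qq'}\operatorname{Re}R .$$
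Hence
$$\mathbb E(V_m-V_{m'})^2-\mathbb E(U_m-U_{m'})^2=\frac2{dn}\Big[(q-q')^2+2\big|\sqrt{qq'}-R\big|^2\Big]\ge0 .$$
The claim follows from Theorem E.1. ∎

### 5.2 Local stability

The cost $L_\lambda(m)$ depends only on the empirical law of the pairs $(h_i,m_i)$. Let $\mathcal P$ be the set of laws of pairs $(Z,M)$, with $Z$ standard Gaussian and $M\in\mathbb D$. For such a law, write
$$\mu=\mathbb EM,\qquad q=\mathbb E|M|^2,\qquad B=\mathbb E[Z\cdot M],$$
and define
$$\mathcal L_\lambda(M)=-\frac{\lambda^2}2|\mu|^2-\lambda\sqrt q\,B+\mathbb EJ(M)-\frac{\lambda^2}4(1-q)^2 .$$

**Theorem 5.2.** *For every $\lambda\ge0$, the minimum of $\mathcal L_\lambda$ over $\mathcal P$ is $F_*(\lambda)$. It is attained exactly at*
$$M=T\big(\sigma\lambda^2q_*+\lambda\sqrt{q_*}\,Z\big),\qquad\sigma\in\mathbb U .$$

The difficulty is the following. A minimizer has the form $M=f(\lambda^2\mu+\lambda\sqrt qZ)$, where $f$ is a deformation of $T$ by a multiplier $\eta$. Stationarity in $q$ gives an equation
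$$\eta\,(1-\lambda^2K)=0,$$
where $K$ is an average of derivatives of $f$. The branch $\eta=0$ is the predicted one. The other branch, $\lambda^2K=1$, has to be excluded for all $\lambda$.

We exclude it by using the direction of the signal. Optimality in $\mu$ forces the susceptibility $\chi$, which is the average derivative of $f$, to satisfy $\lambda^2\chi\le1$. On the other hand, $K<\chi$. Hence $\eta=0$, and the concavity of $\tau$ then gives $|\mu|=q$.

Theorem 5.2 and a compactness argument give the stability property.

**Theorem 5.3.** *For all $\lambda\ge0$ and $\varepsilon>0$ there exist $g,c,C>0$ such that*
$$\mathbb P\big(\exists m\in\mathbb D^n:\ \mathsf d_\lambda(m)\ge\varepsilon\ \text{ and }\ F_\lambda(m)\le F_*(\lambda)+g\big)\le Ce^{-cn}.$$

### 5.3 Sketch of proof of the main results

Theorem 5.3 is useful only if the value $F_*(\lambda)$ is attained. We construct a vector that attains it by revealing $W$ one direction at a time. The construction converges because $\lambda^2Q'(\lambda^2q_*)<1$. A covering of $[0,\lambda_{\max}]$ then gives Theorem 3.3 (Appendix B).

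By Theorem 3.3, every near-minimizer achieves the Bayes risk. The orthogonality property of the conditional expectation then places it close to $\widehat X$, which gives Theorem 3.4. For signs, the near-minimizers thus lie in the region where $F_\lambda$ is strongly convex, and Theorem 3.5 follows (Appendix C).

## Appendix A: Study of the scalar optimization problem

### A.1 The link function

The matrix $\nabla^2\Lambda(z)$ is $d$ times the covariance of $\sigma$ under the tilted measure on $\mathbb U$. Its eigenvalues are $\tau'(|z|)$ and, when $d=2$, also $\tau(|z|)/|z|$. Taking the trace gives
$$\tau'(r)+(d-1)\frac{\tau(r)}r=d\,(1-\tau(r)^2). \tag{4}$$
The function $\tau$ is odd and smooth, with $\tau'>0$, $\tau'(0)=1$ and $\tau(\infty)=1$.

**Lemma A.1.** *$\tau$ is strictly concave on $[0,\infty)$. In particular, the eigenvalues of $\nabla^2\Lambda(z)$ lie in $(0,1)$ for $z\ne0$.*

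*Proof.* Let $y=\tau''$. Differentiating (4) gives $y+(d-1)(\tau/r)'=-2d\tau\tau'$. Differentiate again, and use $(\tau/r)''=y/r-2(\tau/r)'/r$. This yields
$$y'+\Big(\frac{d+1}r+2d\tau\Big)y=-2d\tau'^2-\frac{4d\tau\tau'}r<0 .$$
So $r^{d+1}e^{2d\int_0^r\tau}\,y(r)$ is strictly decreasing. It vanishes at $0$, hence $y<0$ on $(0,\infty)$. ∎

Let $\psi=\tau^{-1}$ on $[0,1)$. It is strictly convex, with $\psi(0)=0$, $\psi'(0)=1$ and $\psi(1^-)=\infty$. We have $J(m)=\int_0^{|m|}\psi\ge|m|^2/2$.

Now let $z=a+sZ$ with $a\ge0$ and $s>0$. Given $|z|$, the direction $\sigma=z/|z|$ has density proportional to $e^{d(a|z|/s^2)\operatorname{Re}\sigma}$. Therefore
$$\mathbb E\big[z/|z|\ \big|\ |z|\big]=\tau(a|z|/s^2). \tag{5}$$

### A.2 The susceptibility

Fix $\eta\in\mathbb R$, and let
$$\Phi(z)=\max_{m\in\mathbb D}\Big\{z\cdot m-J(m)-\frac\eta2|m|^2\Big\}.$$
The function $t\mapsto\psi(t)+\eta t$ is strictly convex, vanishes at $0$, and tends to infinity at $1$. For $r>0$ there is therefore a unique $t(r)\in(0,1)$ with
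$$\psi(t(r))+\eta\,t(r)=r. \tag{6}$$
For $z\neq0$, the maximum defining $\Phi(z)$ is attained only at $f(z)=t(|z|)z/|z|$, and $\nabla\Phi=f$. When $\eta=0$ we have $f=T$.

For $s>0$, define the smooth radial function
$$\chi(a)=\frac1d\operatorname{div}_a\mathbb Ef(a+sZ).$$
Gaussian integration by parts gives
$$\mathbb E[Z\cdot f(a+sZ)]=s\chi(a). \tag{7}$$

**Lemma A.2.** *For $a\neq0$ we have $\mathbb Ef(a+sZ)=\bar\chi(a)\,a$, where $\bar\chi(a)\ge\chi(a)>0$. Moreover, $\bar\chi(a)\to\chi(0)$ as $a\to0$.*

*Proof.* The function $t(r)$ is the inverse of an increasing convex function. It is therefore increasing and concave on $(0,\infty)$, with $t(0^+)\ge0$. It follows that $t'(r)$ and $t(r)/r$ are positive and non-increasing.

The distributional divergence of $f$ has density $t'(r)+(d-1)t(r)/r$, where $r=|z|$. When $d=1$, it also has an atom of mass $2t(0^+)$ at the origin. So it is a positive mixture of indicators of centered balls and of a point mass at $0$. The Gaussian smoothing of each of these is radially non-increasing. Hence $\chi$ is positive and radially non-increasing.

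The vector field $a\mapsto\mathbb Ef(a+sZ)$ is radial. By the divergence theorem, it equals $\bar\chi(a)\,a$, where $\bar\chi(a)$ is the average of $\chi$ over the centered ball of radius $|a|$. The claims follow. ∎

### A.3 Proof of Proposition 3.1

Let $z_\gamma=\gamma+\sqrt\gamma Z$. By (5), $\mathbb ET(z_\gamma)=Q(\gamma)$. For the radial functions $g=\Lambda$ and $g=|T|^2$, the heat equation and (5) give
$$\frac{d}{d\gamma}\mathbb Eg(z_\gamma)=\mathbb E\mathcal Ag(z_\gamma),\qquad \mathcal Ag=T\cdot\nabla g+\frac1{2d}\operatorname{Tr}\nabla^2g .$$
Equation (4) says that $\operatorname{Tr}\nabla^2\Lambda=d(1-|T|^2)$. Thus $\mathcal A\Lambda=(1+|T|^2)/2$. Taking the gradient of the same identity shows that $\mathcal AT=0$, componentwise. Hence
$$Q'(\gamma)=\frac1d\,\mathbb E\operatorname{Tr}\big[(\nabla^2\Lambda(z_\gamma))^2\big],\qquad \Psi_\lambda'(q)=\frac{\lambda^2}2\big(q-Q(\lambda^2q)\big). \tag{8}$$

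We have $Q(0)=0$, $Q'(0)=1$ and $Q<1$. By Lemma A.1, $Q'(\gamma)<1$ for $\gamma>0$. So a positive solution exists if and only if $\lambda>1$.

Let $q$ be a positive solution, and put $\gamma=\lambda^2q$. Apply Lemma A.2 with $\eta=0$, $a=\gamma$ and $s=\sqrt\gamma$. Since $\mathbb ET(z_\gamma)=q$, we get $\chi(\gamma)\le\bar\chi(\gamma)=\lambda^{-2}$. By Lemma A.1,
$$Q'(\gamma)<\frac1d\,\mathbb E\operatorname{Tr}\nabla^2\Lambda(z_\gamma)=\chi(\gamma)\le\lambda^{-2}.$$
Thus $q-Q(\lambda^2q)$ has positive derivative at each of its positive zeros, and so it has only one.

By (8), $q_*$ is the unique minimizer of $\Psi_\lambda$ for $\lambda>0$. Continuity of $q_*$ follows from this uniqueness, together with $q_*=0$ on $[0,1]$. ∎

### A.4 Proof of Theorem 5.2

The case $\lambda=0$ is immediate, so let $\lambda>0$. The set $\mathcal P$ is convex and weakly compact. The quantities $\mu,q,B$ are continuous on it, and $\mathbb EJ(M)$ is lower semicontinuous. Hence a minimizer exists.

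Consider a minimizer with $q>0$, and set
$$s=\lambda\sqrt q,\qquad z=\lambda^2\mu+sZ,\qquad \eta=\lambda^2(1-q)-\frac{\lambda B}{\sqrt q}.$$

**Step 1: form of the minimizer.** The four quantities $\mu,q,B,\mathbb EJ(M)$ are linear in the law, and $\mathcal L_\lambda$ is a smooth function of them where $q>0$. Differentiate along segments in $\mathcal P$. This shows that $M$ maximizes
$$M'\mapsto\mathbb E\Big[z\cdot M'-J(M')-\frac\eta2|M'|^2\Big].$$
Therefore $M=f(z)$ almost surely, with $f$ as in Section A.2. Write $\chi=\chi(\lambda^2\mu)$. By (7) we have $B=s\chi$, so
$$\eta=\lambda^2(1-q-\chi). \tag{9}$$

**Step 2: $\lambda^2\chi\le1$.** Suppose first that $\mu\ne0$. Lemma A.2 gives $\mu=\bar\chi\lambda^2\mu$. Hence $\lambda^2\chi\le\lambda^2\bar\chi=1$.

Suppose now that $\mu=0$. Consider the competitors $M_a=f(a+sZ)$, with parameters $\mu_a,q_a,B_a$. The functions $q_a$ and $B_a$ are smooth and radial in $a$, so they differ from $q$ and $B$ by $O(|a|^2)$. A first-order expansion in $(q,B)$ gives
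$$\mathcal L_\lambda(M_a)-\mathcal L_\lambda(M)=-\frac{\lambda^2}2|\mu_a|^2-\ell(a)+\ell(0)+O(|a|^4),$$
where
$$\ell(a)=sB_a-\mathbb EJ(M_a)-\frac\eta2q_a=\mathbb E\Phi(a+sZ)-a\cdot\mu_a .$$
By Lemma A.2, $\mu_a=\chi a+o(|a|)$. Since $\mu_a$ is the gradient of $\mathbb E\Phi(a+sZ)$, we obtain $\ell(a)-\ell(0)=-\chi|a|^2/2+o(|a|^2)$. Therefore
$$0\le\mathcal L_\lambda(M_a)-\mathcal L_\lambda(M)=\tfrac12\chi(1-\lambda^2\chi)|a|^2+o(|a|^2),$$
which proves the claim.

**Step 3: $\eta=0$.** Since $q<1$, equation (9) and Step 2 give $\eta>-1$. So $t(0^+)=0$, and the divergence of $f$ has no atom. With $t=|M|$, put
$$v_1=\frac1{\psi'(t)},\qquad v_2=\frac t{\psi(t)},\qquad f_j=\frac{v_j}{1+\eta v_j}.$$
Almost surely, $v_j\in(0,1)$ and $f_j>0$. By (6), $f_1=t'(|z|)$ and $f_2=t(|z|)/|z|$. Combining this with (4) gives
$$1-q=\frac1d\,\mathbb E[v_1+(d-1)v_2],\qquad \chi=\frac1d\,\mathbb E[f_1+(d-1)f_2].$$
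Since $v_j-f_j=\eta v_jf_j$, we obtain
$$1-q-\chi=\eta K,\qquad K=\frac1d\,\mathbb E[v_1f_1+(d-1)v_2f_2]<\chi .$$
Equation (9) becomes $\eta(1-\lambda^2K)=0$. By Step 2, $\lambda^2K<1$. Hence $\eta=0$ and $M=T(z)$.

**Step 4: $|\mu|=q$.** Suppose $\mu=0$. Using $\tau(r)<r$ and (7), we would get
$$q=\mathbb E|T(sZ)|^2<\mathbb E[sZ\cdot T(sZ)]=\lambda^2q\chi\le q,$$
which is impossible. So $\mu\neq0$. After multiplying $(Z,M)$ by an element of $\mathbb U$, we may assume $\mu>0$.

Let $\theta=\mu/q$. By (5),
$$\mathbb E\big[\tau(|z|)\,\tau(\theta|z|)\big]=\mu=\theta q=\mathbb E\big[\tau(|z|)\,\theta\tau(|z|)\big].$$
By strict concavity, $\tau(\theta r)-\theta\tau(r)$ has the same strict sign for all $r>0$ unless $\theta=1$. Hence $\mu=q$, and so $q=Q(\lambda^2q)$.

**Conclusion.** A minimizer with $q>0$ can exist only if $\lambda>1$, and it then has the stated form. If $\lambda\le1$, the only minimizer is therefore $M=0$, with value $\Psi_\lambda(0)$.

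If $\lambda>1$, the identity $J(T(z))=z\cdot T(z)-\Lambda(z)$ shows that each of the stated variables has value $\Psi_\lambda(q_*)$. This is strictly smaller than $\Psi_\lambda(0)=\mathcal L_\lambda(0)$. So these variables are exactly the minimizers. ∎

## Appendix B: Value and empirical distribution of the TAP minimizer

### B.1 Local stability: proof of Theorem 5.3

Let $\mathcal D_n=\{m:\mathsf d_\lambda(m)\ge\varepsilon\}$. Let $\mathcal P_\varepsilon\subset\mathcal P$ be the set of laws for which the law of $\sigma M$ is at $W_2$ distance at least $\varepsilon$ from $\nu_\lambda$ for every $\sigma\in\mathbb U$. This set is compact, and by Theorem 5.2 it contains no minimizer. By lower semicontinuity, there is $g>0$ such that $\mathcal L_\lambda\ge F_*(\lambda)+3g$ on $\mathcal P_\varepsilon$.

Take $h$ to be the first $n$ terms of an i.i.d. sequence. Almost surely, its empirical law converges in $W_2$ to the law of $Z$. For any sequence $m\in\mathcal D_n$, the empirical laws of $(h_i,m_i)$ are then relatively compact in $W_2$, and their limit points lie in $\mathcal P_\varepsilon$. Hence
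$$\liminf_n\min_{\mathcal D_n}L_\lambda\ge F_*(\lambda)+3g\quad\text{almost surely.}$$
We also have $L_\lambda\ge-\lambda^2-\lambda\|h\|$, and this lower bound is uniformly integrable. Fatou's lemma and Proposition 5.1 give $\mathbb E\min_{\mathcal D_n}F_\lambda\ge F_*(\lambda)+2g$ for large $n$. The theorem follows from Lemma E.2. ∎

The same argument on the whole of $\mathbb D^n$ shows that
$$\liminf_n\mathbb E\min F_\lambda\ge F_*(\lambda). \tag{10}$$

### B.2 A matching construction

**Proposition B.1.** *For every $\lambda\ge0$, $\mathbb E\min F_\lambda\to F_*(\lambda)$.*

*Proof.* By (10) and Lemma E.2, it suffices to show that $\min F_\lambda\le F_*(\lambda)+o_P(1)$. For $\lambda\le1$, take $m=0$. For $\lambda>1$, write $q=q_*$ and $\gamma=\lambda^2q$, and fix an integer $k\geq2$.

*Revealing the matrix.* We choose orthonormal vectors $\phi_1,\dots,\phi_k$ one after the other, each as a function of the preceding steps. Let $P_j$ be the projection onto the orthogonal complement of $\phi_1,\dots,\phi_j$.

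By orthogonal or unitary invariance, the following holds inductively. Given the first $j-1$ steps, the three objects
$$P_jW\phi_j,\qquad \langle\phi_j,W\phi_j\rangle,\qquad P_jWP_j$$
are independent. The first is a standard Gaussian vector in the range of $P_j$. The second is $\mathcal N(0,2/(dn))$. The third is a GOE or GUE matrix on the range of $P_j$, with the same entry variance as $W$.

Let $\xi_j$ be the sum of $P_jW\phi_j$ and an independent standard Gaussian vector in $\operatorname{span}(\phi_1,\dots,\phi_j)$. Then $\xi_1,\dots,\xi_k$ are independent standard Gaussian vectors in $\mathbb F^n$. Moreover,
$$\langle\phi_l,\xi_j\rangle=\langle\phi_l,W\phi_j\rangle\ \text{ for } l>j,\qquad \langle\phi_l,\xi_j\rangle=o_P(1)\ \text{ for } l\le j .$$
For $m$ in the span of the $\phi_j$, define $H(m)=\sum_j\langle\phi_j,m\rangle\xi_j$. Expanding in this basis gives, uniformly over $\|m\|\le1$,
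$$\langle m,Wm\rangle=2\operatorname{Re}\langle m,H(m)\rangle+o_P(1),\qquad \|H(m)\|=\|m\|+o_P(1). \tag{11}$$

*The iteration.* Set $\phi_1=\mathbf 1$ and $m^1=\sqrt q\,\mathbf 1$. Then define, entrywise,
$$m^{j+1}=T\big(\gamma+\lambda H(m^j)\big).$$
Choose $\phi_{j+1}$ so that $m^{j+1}\in\operatorname{span}(\phi_1,\dots,\phi_{j+1})$.

The empirical law of the rows of $(\xi_1,\dots,\xi_k)$ converges in $W_2$ to the standard Gaussian law. So the empirical law of $(H(m^j),H(m^l))$ is within $o_P(1)$ of the centered Gaussian law, circular if $d=2$, whose covariance is the Gram matrix of $(m^j,m^l)$. By induction, in probability,
$$\|m^j\|^2\to q,\qquad \langle m^j,m^{j+1}\rangle\to c_j,\qquad c_1=q^{3/2},\qquad c_{j+1}=\mathcal C(c_j).$$
Here
$$\mathcal C(c)=\mathbb E\big[T(\gamma+\lambda G)\cdot T(\gamma+\lambda G')\big],$$
where $G,G'$ are jointly Gaussian with variance $q$ and real covariance $c$. The limits $c_j$ are real by symmetry under complex conjugation.

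By the Hermite expansion, $\mathcal C$ is a power series with non-negative coefficients. It satisfies $\mathcal C(q)=q$. By Gaussian integration by parts and (8), $\mathcal C'(q)=\lambda^2Q'(\gamma)=:\kappa$, and $\kappa<1$ by Proposition 3.1. Convexity of $\mathcal C$ on $[0,q]$ gives $0\le q-c_j\le\kappa^{j-1}$.

*The value.* We now have $\|m^k-m^{k-1}\|^2\le2\kappa^{k-2}+o_P(1)$. By (11),
$$\langle m^k,Wm^k\rangle=2\operatorname{Re}\langle m^k,H(m^{k-1})\rangle+O(\kappa^{k/2})+o_P(1).$$
The empirical law of $(H(m^{k-1})/\sqrt q,\ m^k)$ converges in $W_2$ to the law of $(Z,T(\gamma+\sqrt\gamma Z))$. The function $J\circ T$ is continuous, with at most linear growth. Therefore
$$F_\lambda(m^k)=F_*(\lambda)+O(\kappa^{k/2})+o_P(1).$$
Since $k$ is arbitrary, the proposition follows. ∎

### B.3 Uniform control over $\lambda$: proof of Theorem 3.3

Fix $\lambda_0\in[0,\lambda_{\max}]$. By Theorem 5.3, Proposition B.1 and Lemma E.2, there is $g\in(0,\varepsilon/3]$ such that, with probability at least $1-Ce^{-cn}$,
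$$|\min F_{\lambda_0}-F_*(\lambda_0)|\le g,\qquad F_{\lambda_0}(m)\ge F_*(\lambda_0)+4g\ \text{ whenever } \mathsf d_{\lambda_0}(m)\ge\varepsilon/2 .$$

The event $\|W\|_{\rm op}\le3$ also has probability at least $1-Ce^{-cn}$. On it, the terms of $F_\lambda(m)$ that depend on $\lambda$ are Lipschitz in $\lambda$, uniformly in $m$ and $n$. Moreover, $F_*(\lambda)$ and $\nu_\lambda$ are continuous in $\lambda$. So there is a neighborhood of $\lambda_0$, independent of $n$, on which
$$F_{\lambda_0}-g\le F_\lambda\le F_{\lambda_0}+g,\qquad |F_*(\lambda)-F_*(\lambda_0)|\le g,\qquad W_2(\nu_\lambda,\nu_{\lambda_0})\le\varepsilon/2 .$$

For $\lambda$ in this neighborhood, $|\min F_\lambda-F_*(\lambda)|\le3g\le\varepsilon$. Every $(g/2)$-minimizer $m$ of $F_\lambda$ satisfies $F_{\lambda_0}(m)<F_*(\lambda_0)+4g$, and hence $\mathsf d_\lambda(m)\le\varepsilon$. Finitely many such neighborhoods cover $[0,\lambda_{\max}]$, and a union bound concludes the proof. ∎

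## Appendix C: Relation with the posterior

Let $A_n(\lambda)=\|\widehat X\|_F^2/n^2\in[0,1]$ and $\varphi_n(\lambda)=\frac1{dn}\mathbb E\log\mathcal Z_n$.

### C.1 An upper bound on the evidence

The following bound is known. We follow the argument of [EK18].

**Lemma C.1.** *$\limsup_n\varphi_n(\lambda)\le-F_*(\lambda)$.*

*Proof.* Take $x=\mathbf 1$, and partition $\mathbb D$ into finitely many cells of diameter at most $\varepsilon$. Split $\mathcal Z_n$ according to the cell containing $\langle\mathbf 1,\sigma\rangle$. By Lemma E.2, it suffices to bound the expected logarithm of each non-zero piece.

Pick a point $\mu_0$ in the cell and put $q=|\mu_0|$. On this piece,
$$\tfrac12|\langle\mathbf 1,\sigma\rangle|^2\le\mu_0\cdot\langle\mathbf 1,\sigma\rangle-\tfrac12q^2+\tfrac12\varepsilon^2 .$$
Interpolate the random part of the exponent as
$$dn\Big[\sqrt t\,\frac\lambda2\langle\sigma,W\sigma\rangle+\sqrt{1-t}\,\lambda\sqrt q\operatorname{Re}\langle h,\sigma\rangle\Big],\qquad t\in[0,1].$$
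By Gaussian integration by parts, the derivative in $t$ of the expected log-partition function, divided by $dn$, is
$$\frac{\lambda^2}4\Big[(1-q)^2-\mathbb E|\langle\sigma,\sigma'\rangle-q|^2\Big]\le\frac{\lambda^2}4(1-q)^2 .$$
Here $\sigma,\sigma'$ are two independent samples from the interpolating Gibbs measure.

At $t=0$, extend the integral to all of $\mathbb U^n$, where it factorizes. The resulting bound is $-\Psi_\lambda(q)+\lambda^2\varepsilon^2/2$. Since $\Psi_\lambda(q)\ge F_*(\lambda)$, letting $\varepsilon\to0$ proves the lemma. ∎

### C.2 Proof of Theorem 3.4

For every $m\in\mathbb D^n$,
$$\frac1{n^2}\|mm^*-\widehat X\|_F^2=\|m\|^4-2\,\mathbb E\big[|\langle x,m\rangle|^2\,\big|\,Y\big]+A_n .$$

Let $\mathcal E$ be the event of Theorem 3.3. The law $\nu_\lambda$ has mean $q_*$ and second moment $q_*$. So on $\mathcal E$, every $\delta$-minimizer has $\|m\|^2=q_*+O(\varepsilon)$ and $|\langle x,m\rangle|=q_*+O(\varepsilon)$.

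The set of $\delta$-minimizers depends only on $Y$, and $\mathbb P(\mathcal E^c\mid Y)\le\varepsilon$ with probability tending to one. Therefore, with probability tending to one and uniformly over $\delta$-minimizers,
$$\frac1{n^2}\|mm^*-\widehat X\|_F^2=A_n-q_*^2+O(\varepsilon), \tag{12}$$
where the implied constant is absolute. The left side is non-negative, so $A_n\ge q_*^2-o_P(1)$.

We next show that $A_n\to q_*^2$. The mutual information between $x$ and $Y$ equals $dn(\lambda^2/2-\varphi_n)$. The I-MMSE formula [GSV05] gives its derivative in $\lambda^2$ as $\frac{dn}4(1-\mathbb EA_n)$. Hence
$$\varphi_n(\lambda)=\frac14\int_0^{\lambda^2}\big(1+\mathbb EA_n(\sqrt u)\big)\,du .$$
On the other hand,
$$-F_*(\lambda)=\frac{\lambda^2}4+\max_{\gamma\ge0}\Big\{\mathbb E\Lambda(\gamma+\sqrt\gamma Z)-\frac\gamma2-\frac{\gamma^2}{4\lambda^2}\Big\},$$
with unique maximizer $\gamma=\lambda^2q_*$. The envelope theorem gives
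$$-F_*(\lambda)=\frac14\int_0^{\lambda^2}\big(1+q_*(\sqrt u)^2\big)\,du .$$

We already know that $\liminf_n\mathbb EA_n\ge q_*^2$ at every $\lambda$. Suppose that $\mathbb EA_n(\lambda_0)$ exceeded $q_*(\lambda_0)^2$ by a fixed amount along a subsequence. The function $\mathbb EA_n$ is non-decreasing in $\lambda$, and $q_*$ is continuous. So an excess would persist on an interval to the right of $\lambda_0$. By Fatou's lemma, this contradicts Lemma C.1.

Thus $\mathbb EA_n\to q_*^2$, and it follows that $A_n\to q_*^2$ in probability. Together with (12), this proves the second claim of the theorem. Dominated convergence gives $\varphi_n\to-F_*$. The first claim then follows from Lemma E.2 and Proposition B.1. ∎

### C.3 Proof of Theorem 3.5

*(a)* Let $r,t$ be the constants of Theorem E.4, and choose a sufficiently small $\iota$ with $8\iota<r^4$. Let $\delta$ be given by Theorem 3.4 with $\varepsilon=\iota$. With probability tending to one, every $\delta$-minimizer $m$ satisfies
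$$\|m-m_\star\|^2\,\|m+m_\star\|^2\le\frac2{n^2}\|mm^{\mathsf T}-m_\star m_\star^{\mathsf T}\|_F^2\le8\iota .$$
So $m$ lies within distance $r$ of $m_\star$ or of $-m_\star$.

The function $F_\lambda$ is even and continuous. On each of these two balls, strong convexity gives
$$F_\lambda(m)\ge F_\lambda(m_\star)+\frac t2\|m\mp m_\star\|^2,$$
and the center is the only critical point. Hence $\pm m_\star$ are the global minimizers. They are distinct because $\|m_\star\|^2\to q_*>0$.

Outside the two balls, $F_\lambda>F_\lambda(m_\star)+\delta$. Since $\|m\mp m_\star\|\le2$, inequality (3) holds with $c=\min(t/2,\delta/4)$.

*(b)* Use $J(m)\ge|m|^2/2$ and Theorem E.3. For all $m$,
$$F_\lambda(m)-F_\lambda(0)\ge\|m\|^2\Big[\frac{(1-\lambda)^2}2-\frac{\lambda^2}4\|m\|^2-o_P(1)\Big].$$
By Theorem 3.3, all minimizers have $\|m\|=o_P(1)$. So they equal $0$ with probability tending to one. ∎

## Appendix D: Proofs for the applications

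*Proof of Corollary 4.1.* With probability tending to one, $\|Y\|_{\rm op}\le\lambda+3$. On this event, $F_\lambda-C\Delta\le F'\le F_\lambda+C\Delta$. So every minimizer of $F'$ is a $2C\Delta$-minimizer of $F_\lambda$. Apply Theorem 3.4 and inequality (3). ∎

*Proof of Corollary 4.2.* Couple the two models through the same $W$. Then
$$F^0_\beta(m)=F_\beta(m)+\frac{\beta^2}{2}|\langle x,m\rangle|^2\ge F_\beta(m),$$
with equality at $m=0$. Apply Theorems 3.3 and 3.5(b). ∎

*Proof of Corollary 4.3.* Condition on $x$. In both the graph model and the Gaussian model, the diagonal of the noise contributes $o_P(1)$ to $F_\lambda$, uniformly in $m$, so we discard it.

In the graph model, the remaining noise entries are independent, centered and bounded by $D^{-1/2}$. They have variance $(1+o(1))/n$ and third absolute moment $O(1/(n\sqrt D))$. The Gaussian entries satisfy the same moment bounds.

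By Theorem 5.3 and Proposition B.1, it suffices to show the following for closed sets $\mathcal D\subset[-1,1]^n$: the minimum $\min_{\mathcal D}F_\lambda$ concentrates, and its expectations in the two models differ by $o(1)$.

Changing one noise entry by $u$ changes this minimum by at most $\lambda|u|/n$. By the Efron–Stein inequality, its variance is $O(1/n)$.

To compare expectations, cover $[-1,1]^n$ by at most $(3/\varrho)^n$ closed cubes of side $\varrho\le1$. In each cube that meets $\mathcal D$, keep a point of $\mathcal D$ that minimizes the deterministic part of $F_\lambda$. Restricting to these points changes the minimum by at most
$$\lambda\varrho\max_{u,v\in\{\pm1\}^n}\langle u,Wv\rangle .$$
By Bernstein's inequality and a union bound, this has expectation $O(\varrho)$ in both models.

Next, replace the minimum by $-\frac1{bn}\log\sum_me^{-bnF_\lambda(m)}$, at a cost of at most $b^{-1}\log(3/\varrho)$. The second and third derivatives of this function in one noise entry are $O(b/n)$ and $O(b^2/n)$. Exchanging the entries one at a time, as in Lindeberg's method, changes its expectation by $o(b)+O(b^2/\sqrt D)$. Let $n\to\infty$, then $b\to\infty$, then $\varrho\to0$. ∎

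## Appendix E: Toolbox

**Theorem E.1** (Sudakov–Fernique; see [Cha05]). *Let $U,V$ be centered, separable Gaussian processes on the same index set, with $\mathbb E(U_a-U_b)^2\le\mathbb E(V_a-V_b)^2$ for all $a,b$. Then $\mathbb E\sup_a(U_a+g_a)\le\mathbb E\sup_a(V_a+g_a)$ for every deterministic function $g$.*

**Lemma E.2.** *Fix $x$ and $\lambda>0$. Let $\phi$ be either a finite constrained minimum $\min_{\mathcal D}F_\lambda$, or $\frac1{dn}$ times the logarithm of the partition function restricted to a fixed set of positive measure. Then*
$$\mathbb P(|\phi-\mathbb E\phi|\ge u)\le2e^{-dnu^2/\lambda^2}.$$

*Proof.* The function $\phi$ is $\lambda/2$-Lipschitz in $W$ for the Frobenius norm. The coordinates of $W$ in an orthonormal basis are independent $\mathcal N(0,2/(dn))$. Apply Gaussian concentration. ∎

**Theorem E.3** ([CDF09]). *The top eigenvalue of $Y$ converges in probability to $2$ if $\lambda\le1$, and to $\lambda+1/\lambda$ if $\lambda>1$.*

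**Theorem E.4** ([CFM23], Theorems 2.1 and 2.2, in our normalization). *Let $\mathbb F=\mathbb R$ and $\lambda>1$. There exist $r,t>0$ such that, for every sufficiently small $\iota>0$, the following holds with probability tending to one. There is a critical point $m_\star\in(-1,1)^n$ of $F_\lambda$ with $n^{-2}\|m_\star m_\star^{\mathsf T}-\widehat X\|_F^2<\iota$. Moreover, $F_\lambda$ is $t$-strongly convex, for the norm $\|\cdot\|$, on $\{m\in(-1,1)^n:\|m-m_\star\|\le r\}$.*
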